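# Boson peak and specific heat of nearly isostatic three-dimensional spring networks: rigorous scaling laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations and mean-field theory suggest that a nearly isostatic spring network has a specific heat linear in $T$ and a boson peak governed by the excess coordination $\delta Z=Z-6$. We prove this for a family of three-dimensional central-force networks: a cubic lattice braced by randomly placed diagonal rows of $m$ springs. Uniformly in $m$, the shear modulus $G$ is of order $\min(\delta Z,m^2\delta Z^2)$. The specific heat is linear for $\delta Z\ll T\ll1$ and of order $T^3/G$ at the lowest temperatures. Once $m$ exceeds an absolute constant, $C/T^3$ peaks at a temperature $T^*$ of order $\delta Z$, with height $a_{BP}$ of order $\delta Z^{-2}$. For $1\ll m\ll1/\delta Z$ we find the exact scaling functions, which are not of Marchenko–Pastur form. The proposed laws $T^*\propto G$ and $1/a_{BP}\propto G$ each hold in part of the family, but never together.

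## I. Introduction

At low temperature a glass stores more heat than the Debye model allows. Its specific heat $C(T)$ contains a linear term, and $C(T)/T^3$ passes through a maximum, the boson peak. The peak reflects an excess of modes in the vibrational density of states (VDOS).

The linear term is usually attributed to tunnelling states [1]. Baggioli, Milkus and Zaccone [2] proposed a harmonic explanation. They fitted the numerical VDOS of networks with $6\le Z\le9$ by a modified Marchenko–Pastur law, and reported a linear specific heat together with
$$T^*\propto\delta Z\propto G,\qquad 1/a_{BP}\propto G .\tag{1}$$
They related the second law to measurements on metallic glasses [3].

The analytical support for such laws comes from variational arguments [4], effective-medium theory [5,6], mean-field models [7,8], and random block matrices in infinite dimension [9]. These give a plateau in the VDOS above $\omega^*\sim\delta Z$, and Refs. [5,6] imply a peak of height $\delta Z^{-2}$. Closest to our setting is the work of Mao, Xu and Lubensky [10] on the randomly braced square lattice, which builds on Ref. [11]. Using the coherent potential approximation and simulations, they found $\omega^*\sim\delta Z$ and $G\sim\delta Z^2$, and asked what decides between $G\sim\delta Z^2$ and $G\sim\delta Z$. To our knowledge, no published work proves these boson peak laws for a disordered network in three-dimensional space.

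Here we give such a proof, with no fit and no closure approximation. Our networks are built on a lattice, and differ from the Lennard-Jones-derived samples of Ref. [2]. They have identical short-range springs and acoustic phonons, and one parameter moves them from $G\sim\delta Z^2$ to $G\sim\delta Z$. This lets us separate the role of coordination from that of the shear modulus.

## II. Harmonic random network model

Place unit masses on $(\mathbb Z/L\mathbb Z)^3$, join nearest neighbours by unit springs, and set $\hbar=k_B=1$. Write $A[u]=\langle u,Au\rangle$. The Hessian of this isostatic lattice is
$$H_0[u]=\sum_x\sum_{a=1}^3|u_a(x+e_a)-u_a(x)|^2 .$$
It splits into independent *chains*. An $a$-chain is a lattice line parallel to $e_a$, carrying the component $u_a$.

A *row* $\alpha=(x,t)$ consists of $m$ consecutive unit springs along one of the six diagonals $t=e_a\pm e_b$, $a<b$. Its nodes are $x_i=x+it$, $0\le i\le m$. With $\psi_i=t\cdot u(x_i)$, its Hessian is
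$$W_\alpha[u]=\tfrac12\sum_{i=0}^{m-1}|\psi_{i+1}-\psi_i|^2 .$$
The network is
$$H=H_0+\sum_\alpha n_\alpha W_\alpha ,\tag{2}$$
where the $n_\alpha$ are independent Poisson variables of mean $P/m$. Overlapping springs act in parallel. There are $6P$ added springs per node, so $\delta Z=12P$. Apart from overlaps, $m=1$ is the three-dimensional version of the model of Ref. [10].

Throughout, $P$ is below a small absolute constant and $m\ge1$ is arbitrary. The symbols $\lesssim$ and $\asymp$ denote one- and two-sided bounds with constants **independent of $P$ and $m$**. A subscript shows any other dependence. We set
$$\ell=\min(m,\lfloor P^{-1/2}\rfloor),\qquad g=P^2\ell^2\asymp\min(P,m^2P^2).$$

The bulk modulus is at least $1/3$, from the chains alone. The shear modulus is the relaxed response to $u^0(x)=x_2e_1$:
$$G=\lim_{s\downarrow0}\lim_{L\to\infty}L^{-3}\,\mathbb E\min_u\big(H[u^0+u]+s\|u\|^2\big).$$
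Only differences of $u^0$ enter, so this makes sense on the torus. Our estimates hold for both the upper and the lower limit in $L$.

**Theorem 1.** *We have $G\asymp g$. If $P\to0$ and $m^2P\to\infty$, then $G/\delta Z\to1/12$.*

The proof is in Appendix D. The exponent of $G$ thus changes from 2 to 1 when the rows reach the length $\delta Z^{-1/2}$. The mechanism is the shear lag familiar from fibre composites [12]: a row needs this length to pick up the full affine tension.

## III. Random matrix analysis of the VDOS spectrum

Let $N(\omega)$ be the mean number of eigenvalues of $H$ in $[0,\omega^2]$ per node, as $L\to\infty$. The limit exists and is self-averaging, as usual for ergodic operators of finite range [13]. Without rows it equals $N_0(\omega)=\frac6\pi\arcsin\frac\omega2$ for $\omega\le2$, and 3 beyond.

**Theorem 2.** *For every integer $r\ge2$,*
$$N_0(\omega)-\tfrac12\delta Z\le N(\omega)\le N_0(\omega)\quad\text{for all }\omega,\tag{3}$$
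$$N(\omega)\lesssim_r\ \omega^3/G+P(\omega/P)^{2r}\quad\text{for all }\omega,\tag{4}$$
$$N(\omega)\gtrsim\omega^3/G\quad\text{for }\omega\le P.\tag{5}$$

Equation (3) is the plateau, and follows from counting constraints as in Ref. [4]. The difficult statement is Eq. (4). It says that the added springs lift the plateau modes to frequencies of order $\delta Z$, leaving only phonons and a rapidly decaying tail.

We need two estimates. Let $\|k\|$ be the distance from $k$ to $2\pi\mathbb Z$, and put
$$\lambda(k)=2-2\cos k,\qquad [k]=\min(\ell\|k\|,1),\qquad M(q)=\max_a[q_a]^2 .$$
We regard $M$ as a Fourier multiplier.

**Proposition 1** (Appendix B). *For integers $r\ge1$, $s>0$ and $L>\max(m,s^{-1/2})$,*
$$\mathbb E\operatorname{tr}(H+s)^{-r}\lesssim_r\operatorname{tr}(H_0+P^2M+s)^{-r}.$$

**Proposition 2** (Appendix C). *Let $V[u]=\sum_{x,t}|t\cdot(u(x+t)-u(x))|^2$. There is a random linear map $u\mapsto v$, depending only on differences of $u$, such that*
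$$\mathbb E\,H[u+v]\lesssim H_0[u]+gV[u],\qquad \mathbb E\|v\|^2\lesssim gP^{-2}V[u].$$

*Proof of Theorem 2.* The matrix $H-H_0$ is positive and has mean rank at most $6PL^3$. This gives (3).

For (4), apply Proposition 1 with $s=\omega^2$. Since $P^2M(q)=\min(g|q|_\infty^2,P^2)$,
$$N(\omega)\lesssim_r\int_{[-\pi,\pi]^3}\!d^3q\left[\Big(\frac{\omega^2}{q_1^2+g|q|_\infty^2+\omega^2}\Big)^r+\Big(\frac{\omega^2}{q_1^2+P^2}\Big)^r\right].$$
Rescaling $q_1$ by $\omega$, and $q_2,q_3$ by $\omega/\sqrt g$, bounds the first term by a constant times $\omega^3/g$. The second is $O(\omega^{2r}P^{1-2r})$. Now use Theorem 1.

For (5), let $\mathcal V$ consist of the fields $(u_1,0,0)$ with Fourier support in $|q_1|\le c\omega$ and $|q_2|,|q_3|\le c\omega/\sqrt g$. Then $\dim\mathcal V\asymp L^3(c\omega)^3/g$, and $H_0+gV\lesssim c^2\omega^2$ on $\mathcal V$.

Consider the positive form $\Phi[u]=\omega^{-2}H[u+v]+\|v\|^2$ on $\mathcal V$. For $\omega\le P$ and a small absolute $c$, Proposition 2 gives $\mathbb E\Phi\le1/8$. Hence $\Phi\le1/4$ on a subspace whose mean dimension is at least $\frac12\dim\mathcal V$. On that subspace $\|u+v\|\ge\frac12\|u\|$, and therefore $H[u+v]\le\omega^2\|u+v\|^2$. The min–max principle gives (5). ∎

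For long rows we can identify the whole crossover. Let $\mathbb T$ be the following random metric tree. Start from a line with a marked point $o$, and put junctions on it at the points of a unit-rate Poisson process. Pass a new line through each junction, and repeat on every new line. Trees with random edge lengths, and their recursions, have been studied in Ref. [14].

At imaginary frequency $iy$, the stiffness $Y$ of a half-line of $\mathbb T$ obeys
$$Y\overset{d}{=}y\,\frac{\Sigma+y\tanh y\xi}{y+\Sigma\tanh y\xi},\qquad\Sigma=Y_1+Y_2+Y_3 .\tag{6}$$
Here the $Y_j$ are independent copies of $Y$, and $\xi$ is an independent exponential variable of mean 1.

**Theorem 3** (Appendix E). *Equation (6) has a unique nonnegative solution in law. Let $P\to0$, $m\to\infty$ and $mP\to0$. Then*
$$\frac{N(x\,\delta Z/3)}{\delta Z}\to\mathcal N(x),\qquad\text{where}\qquad\int_0^\infty\frac{d\mathcal N(x)}{x^2+y^2}=\mathbb E\,\frac1{Y_1+Y_2},\tag{7}$$
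*at all continuity points of $\mathcal N$. Moreover,*
$$\frac1{e^{\pi/x}-1}\le\mathcal N(x)\le\frac x\pi ,\tag{8}$$
*and $\mathcal N(x)$ vanishes faster than any power as $x\to0$.*

The function $\mathcal N$ has no adjustable parameter. By Eq. (8) it has no gap, so it is not a shifted Marchenko–Pastur law. Its low-frequency weight does not come from phonons, whose contribution $\omega^3/(G\,\delta Z)$ vanishes in this limit.

## IV. Specific heat and boson peak

With $\varphi(x)=(x/2)^2/\sinh^2(x/2)$, the specific heat per node is
$$C(T)=\int\varphi(\omega/T)\,dN(\omega)=\int_0^\infty|\varphi'(x)|\,N(Tx)\,dx .\tag{9}$$
Let $a_{BP}=\sup_TC(T)/T^3$, and let $T^*$ be any maximizer.

**Theorem 4.**

1. *(Linear law.) $C(T)=\pi T+O(\delta Z+T^3)$.*
2. *(Debye law.) For every $\epsilon>0$, $C(T)\asymp_\epsilon T^3/G$ when $T\le P\ell^{-\epsilon}$.*
3. *(Boson peak.) $a_{BP}\asymp\delta Z^{-2}$. There is an absolute $m_0$ such that, for $m\ge m_0$, the supremum is attained, lies strictly above the Debye level, and $T^*\asymp\delta Z$. The ratio of peak to Debye level is of order $\min(m^2,1/\delta Z)$.*
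4. *(Scaling function.) Let $\mathcal C(\tau)=\int\varphi(x/\tau)\,d\mathcal N(x)$. In the limit of Theorem 3,*
$$\frac{C(\tau\,\delta Z/3)}{\delta Z}\to\mathcal C(\tau),\qquad \delta Z^2a_{BP}\to27\max_\tau\frac{\mathcal C(\tau)}{\tau^3},$$
*and every limit point of $3T^*/\delta Z$ maximizes $\mathcal C(\tau)/\tau^3$.*

*Proof.* We have $\int_0^\infty\varphi=\pi^2/3$ and $N_0(\omega)=3\omega/\pi+O(\omega^3)$. Inserting (3) in (9) gives part 1.

Inserting (4) gives
$$C(T)\lesssim_rT^3/G+P(T/P)^{2r}.\tag{10}$$
For $T\le P$, Eq. (5) gives $C(T)\ge\varphi(1)N(T)\gtrsim T^3/G$. Choosing $r$ with $\epsilon(2r-3)\ge2$ proves part 2.

By (3), $C(4P)\ge6P$ for small $P$, so $a_{BP}\ge\frac3{32}P^{-2}$. Since $N_0(\omega)\le3\omega/2$, we also have $C(T)\le\pi^2T/2$. Hence $C/T^3\le\frac{\pi^2}{128}P^{-2}<\frac3{32}P^{-2}$ for $T\ge8P$. For $T\le8P$, Eq. (10) with $r=2$ gives
$$C(T)/T^3\lesssim P^{-2}\big(\ell^{-2}+T/P\big).$$
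Thus $a_{BP}\asymp P^{-2}$. If $\ell$ exceeds a large constant and $T/P$ is below a small one, then $C/T^3$ is less than half of $a_{BP}$. This confines $T^*$ to an interval $[cP,8P]$ and proves part 3.

Finally, Theorem 3 and dominated convergence in (9) give the limit of $C$. It is locally uniform in $\tau$, because $C$ is monotone and $\mathcal C$ is continuous. Part 3 keeps $T^*/\delta Z$ in a compact subset of $(0,\infty)$, and part 4 follows. ∎

Combining Theorems 1 and 4 gives the following picture as $\delta Z\to0$.

| Row length | $G$ | $T^*$ | $1/a_{BP}$ |
|---|---|---|---|
| fixed $m\ge m_0$ | $\delta Z^2$ | $G^{1/2}$ | $G$ |
| $m\asymp\delta Z^{-\beta}$, $0<\beta<\frac12$ | $\delta Z^{2-2\beta}$ | $G^{1/(2-2\beta)}$ | $G^{1/(1-\beta)}$ |
| $m\gtrsim\delta Z^{-1/2}$ | $\delta Z$ | $G$ | $G^2$ |

In the window $\delta Z^{-1/2}\ll m\ll\delta Z^{-1}$ the constant is also determined:
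$$G^2a_{BP}\to\tfrac3{16}\max_\tau\mathcal C(\tau)/\tau^3 .$$

The two laws in Eq. (1) therefore belong to opposite ends of the family. This is not special to our model. Suppose that in some network $C(T)\gtrsim T$ at a fixed multiple of $T^*$. Then $a_{BP}\gtrsim(T^*)^{-2}$, so $T^*\propto G\to0$ forces $1/a_{BP}\lesssim G^2$.

Part 2 also shows that our networks have no linear term as $T\to0$ at fixed $Z>6$. The linear law holds above the peak, not below it.

## V. Conclusion

For a family of disordered three-dimensional spring networks we have proved a linear specific heat, a Debye regime, and a boson peak with $T^*\asymp\delta Z$ and $a_{BP}\asymp\delta Z^{-2}$. Coordination fixes the position and height of the peak, while the shear modulus fixes the Debye level beneath it. For long rows, Eq. (7) gives the exact crossover in place of a fitted one.

The results have limits. The networks are anisotropic, so their Debye level is of order $1/G$ rather than $G^{-3/2}$, and we determine it only up to constants. The law $G\asymp\delta Z$ comes from correlations along the rows, and we claim nothing about sphere packings. For $m<m_0$ the bounds hold, but they do not show that $C/T^3$ rises above its Debye level.

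## Appendix A: Inverse moments of Poisson sums

The usual sampling bounds for positive matrices [15] lose a logarithm of the dimension, and so fail as $L\to\infty$. The following lemma does not. Its proof adapts Gross's golfing scheme [16], with batches of geometrically decreasing size.

**Lemma 1.** *Let $A>0$ and $U_\alpha\ge0$ be finitely many real symmetric matrices, and let $n_\alpha$ be independent Poisson variables of means $\nu_\alpha$. Put*
$$S=A+\sum n_\alpha U_\alpha,\qquad K(\gamma)=A+\gamma^2\sum\nu_\alpha U_\alpha .$$
*Let $r\ge1$ be an integer, and suppose that $\gamma U_\alpha\le K(\gamma)/(200r)$ for all $\alpha$ and all $0<\gamma\le1$. Then, for every fixed rectangular matrix $F$,*
$$\mathbb E\operatorname{tr}(F^{T}S^{-1}F)^r\le5^r\operatorname{tr}\big(F^{T}K(\tfrac12)^{-1}F\big)^r .$$

*Proof.* Let $\gamma_j=2^{-j-1}$ for $j\ge0$. Write $n_\alpha=\sum_jn_\alpha^{(j)}$, with independent Poisson terms of means $\gamma_j\nu_\alpha$. Define
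$$S_j=A+\gamma_j\sum_\alpha n_\alpha^{(j)}U_\alpha,\qquad K_j=\mathbb ES_j=K(\gamma_j),\qquad X_j=1-K_j^{-1/2}S_jK_j^{-1/2}.$$
The $X_j$ are independent, $S_j\le S$, and $K_j\le4K_{j+1}$.

*Moments of $X_j$.* Put $\mu_\alpha=\gamma_j\nu_\alpha$ and $\delta=1/(200r)$. Then
$$-X_j=\sum_\alpha(n_\alpha^{(j)}-\mu_\alpha)A_\alpha,\qquad 0\le A_\alpha\le\delta,\qquad \sum_\alpha\mu_\alpha A_\alpha\le1 .$$
In the orthonormal basis of Charlier polynomials, a centred Poisson variable of mean $\mu$ acts as $b^\dagger b+\sqrt\mu\,(b+b^\dagger)$. Here $b$ is a bosonic annihilator, and expectations are vacuum expectations. This is the standard Fock representation [17].

Moments of order at most $2r$ involve only states with at most $2r$ quanta. On these states, $\sum A_\alpha\otimes b_\alpha^\dagger b_\alpha$ has norm at most $2r\delta$. By Cauchy–Schwarz, $\sum\sqrt{\mu_\alpha}A_\alpha\otimes b_\alpha$ has norm at most $\sqrt{2r\delta}$, and so does its compressed adjoint. Since $2r\delta+2\sqrt{2r\delta}<1/4$,
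$$\|\mathbb EX_j^{2r}\|\le4^{-2r},\qquad\|\mathbb E(1-X_j)^r\|\le(5/4)^r .\tag{A1}$$

*A product bound.* Use the norm $|B|_r=(\mathbb E\operatorname{tr}(B^TB)^r)^{1/2r}$. The Lieb–Thirring inequality [18] states that $\operatorname{tr}(QEQ)^r\le\operatorname{tr}(Q^{2r}E^r)$ for positive matrices $Q,E$. For a symmetric $X$ independent of $B$, take $Q=|X|$ and $E=BB^T$ to get
$$|XB|_r\le\|\mathbb EX^{2r}\|^{1/2r}\,|B|_r .\tag{A2}$$

*Iteration.* Set $F_0=F$, $F_{j+1}=F_j-S_jK_j^{-1}F_j$ and $B_j=K_j^{-1/2}F_j$. Then $B_j$ is independent of $X_j$, and $B_{j+1}=K_{j+1}^{-1/2}K_j^{1/2}X_jB_j$. By (A1) and (A2), $|B_j|_r\le2^{-j}|B_0|_r$. Telescoping gives
$$S^{-1/2}F=\sum_{j<J}S^{-1/2}S_jK_j^{-1/2}B_j+S^{-1/2}K_J^{1/2}B_J .$$
The last term tends to zero, because $S\ge A$ and $K_J\le K_0$. Since $\|S^{-1/2}S_j^{1/2}\|\le1$, the $j$th term has norm at most
$$|(1-X_j)^{1/2}B_j|_r\le\sqrt{5/4}\;2^{-j}|B_0|_r .$$
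Summing gives $|S^{-1/2}F|_r\le\sqrt5\,|B_0|_r$, which is the claim. ∎

## Appendix B: Comparison with an ordered medium

For each row define the softer form
$$U_\alpha[u]=\frac1\ell\sum_{j=1}^{\ell}\sum_{i=0}^{m-j}|\psi_{i+j}-\psi_i|^2,\qquad\text{and put}\qquad \bar U=\frac1m\sum_\alpha U_\alpha .$$
By Cauchy–Schwarz, $U_\alpha\le2\ell^2W_\alpha$.

**Lemma 2.** *For $0<\theta\le1/\ell$ and $L>m$,*
$$H_0+\theta^2M\lesssim H_0+\theta^2\bar U,\qquad\theta U_\alpha\lesssim H_0+\theta^2M+L^{-2}.$$

*Proof.* The symbol of $\bar U$ is $\sum_t\chi(q\cdot t)|t\cdot\hat u|^2$, where
$$\chi(k)=\frac1{m\ell}\sum_{j\le\ell}(m-j+1)\lambda(jk)\ \ge\ \frac1{4J}\sum_{j\le J}\lambda(jk),\qquad J=\lceil\ell/2\rceil .$$
If $J\|k\|\le\pi$, use $\lambda(jk)\ge(2j\|k\|/\pi)^2$. Otherwise use $\sum_{j\le J}\cos jk\le\pi/(2\|k\|)\le J/2$. In both cases $\chi(k)\gtrsim[k]^2$. Also $\lambda(q_a)\gtrsim\theta^2[q_a]^2$.

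For the first inequality it therefore suffices to show
$$\sum_a[q_a]^2|\hat u_a|^2+\sum_{a<b}[q_a+q_b]^2|\hat u_a+\hat u_b|^2\gtrsim M(q)|\hat u|^2 .$$
Let $a$ maximize $[q_a]$. The left side controls $M|\hat u_a|^2$. For $b\ne a$, subadditivity of $[\cdot]$ shows that $[q_b]$ or $[q_a+q_b]$ is at least $[q_a]/2$. Either way the left side controls $M|\hat u_b|^2$.

For the second inequality, let $D$ denote the difference along a chain. Any function on a ring of length $L$ satisfies $\max|f|^2\le L^{-1}\|f\|^2+2\|f\|\|Df\|$. The nodes of a row with $t=e_a\pm e_b$ lie on distinct $a$-chains. Hence, for $f=u_a(\cdot+jt)-u_a$,
$$\theta\sum_i|f(x_i)|^2\le(\theta/L+\theta^2)\|f\|^2+\|Df\|^2,$$
with norms now taken over the whole torus. We have $\|Df\|^2\le4H_0[u]$. For $j\le\ell$ we also have $\|f\|^2\le16M[u]$, since $\lambda(jq\cdot t)\le4[q\cdot t]^2\le16M(q)$. Finally $2\theta M/L\le\theta^2M+L^{-2}$. The component $u_b$ is treated in the same way, and averaging over $j$ finishes the proof. ∎

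Now let $0<\eta\le1$ and $0<\varepsilon\le1/2$, and let $n_\alpha''$ be independent Poisson variables of mean $\eta P/m$. Put
$$\theta=\varepsilon\eta P,\qquad H'=H_0+s+\varepsilon\theta\sum_\alpha n''_\alpha U_\alpha .$$
Since $P\ell^2\le1$, we have $\varepsilon\theta U_\alpha\le W_\alpha$.

Apply Lemma 1 to $H'$, for which $K(\gamma)=H_0+s+(\gamma\theta)^2\bar U$. For $L>\max(m,s^{-1/2})$, Lemma 2 gives $\gamma\varepsilon\theta U_\alpha\lesssim\varepsilon K(\gamma)$. The hypothesis of Lemma 1 thus holds once $\varepsilon$ is below a constant $\varepsilon_r$. Using Lemma 2 again,
$$\mathbb E\operatorname{tr}(F^TH'^{-1}F)^r\lesssim_r\operatorname{tr}\big(F^T(H_0+\theta^2M+s)^{-1}F\big)^r,\tag{B1}$$
with a constant independent of $\varepsilon$ and $\eta$. Taking $\eta=1$, $\varepsilon=\varepsilon_r$ and $F=1$, and using $H'\le H+s$, proves Proposition 1.

## Appendix C: The relaxation field

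We have $\mathbb EH=H_0+\frac P2V$. If $m^2P>1$ then $g\asymp P$, and $v=0$ proves Proposition 2. Assume then that $m^2P\le1$, so that $g=m^2P^2$.

Given that one row is present, the other rows have the original Poisson law. A given point is a node of at most $12P$ of them on average.

Consider a row with $t=e_a\pm e_b$. Call it *good* if no other row has a node within distance $m$ of any $x_i$, along the $a$-chain or the $b$-chain through $x_i$. A row fails to be good with probability $O(m^2P)$.

At a node $x_i$ of a good row, let $d_a$ and $d_b$ be the distances along these two chains to the nearest node of another row. Put
$$R_i=\min\big(\max(d_a,d_b),\lceil1/P\rceil\big).$$
On the chain with the larger distance, place a tent function of half-width $R_i$ centred at $x_i$. Choose its height so that it changes $\psi_i$ into $\psi_0$. Let $v$ be the sum of all these tents.

Each tent vanishes at every other node of every row, and each bond lies under at most two tents. In $u+v$ the good rows are therefore unstretched and the other rows are unchanged. Thus
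$$H[u+v]\le3H_0[u]+6\sum_{\rm good}\sum_i\frac{|\psi_i-\psi_0|^2}{R_i}+\sum_{\text{not good}}W_\alpha[u],$$
$$\|v\|^2\lesssim P^{-1}\sum_{\rm good}\sum_i|\psi_i-\psi_0|^2 .$$

A row that meets both chains through $x_i$ has a node on them within distance $m$ of $x_i$. So for a good row the two nearest obstacles belong to different rows. For integers $1\le y<\lceil1/P\rceil$ this gives
$$\mathbb P(\text{good},\,R_i\le y)\le\big(12P(2y+1)\big)^2 .$$
Summation by parts yields $\mathbb E[\mathbf 1_{\rm good}/R_i]\lesssim P$.

Finally, $\sum_i|\psi_i-\psi_0|^2\le2m^2W_\alpha[u]$ and $\sum_\alpha\frac PmW_\alpha=\frac P2V$. Taking expectations gives
$$\mathbb EH[u+v]\lesssim H_0[u]+m^2P^2V[u],\qquad\mathbb E\|v\|^2\lesssim m^2V[u].\qquad∎$$

## Appendix D: The shear modulus

*Upper bounds.* We have $H_0[u^0]=0$ and $V[u^0]=2L^3$. Proposition 2 applied to $u^0$ gives $G\lesssim g$. The choice $u=0$ gives $G\le P$.

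*Lower bound.* Fix $0<\eta<1$. Split $n_\alpha=n'_\alpha+n''_\alpha$ into independent Poisson parts of means $(1-\eta)P/m$ and $\eta P/m$. The first family will carry a trial tension. The second will absorb the unbalanced forces.

For $0<z\le1$ and $0<\zeta\le1/4$, put $h=\lceil\zeta m\rceil$ and
$$\sigma_i=z\min\Big(1,\frac{i+1}h,\frac{m-i}h\Big),\qquad0\le i<m,$$
with $\sigma_i=0$ otherwise. Then
$$\|\sigma\|^2\le z^2m,\qquad\|D\sigma\|^2\le\frac{2z^2}{\zeta m},\qquad\sum_i(2\sigma_i-\sigma_i^2)\ge(1-2\zeta)zm .$$

Only rows with $t=e_1\pm e_2$ are stretched by $u^0$. For these, the inequality $y^2\ge2\sigma y-\sigma^2$ gives
$$W_\alpha[u^0+u]\ge\tfrac12\sum_i(2\sigma_i-\sigma_i^2)+\langle f_\alpha,u\rangle,\qquad\langle f_\alpha,u\rangle=\pm\sum_i\sigma_i(\psi_{i+1}-\psi_i).$$
Let $f=\sum n'_\alpha f_\alpha$, summed over these two directions. We discard the other rows of the first family. By translation invariance $\mathbb Ef=0$, and $f$ has covariance $(1-\eta)\frac Pm\sum f_\alpha f_\alpha^T$.

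Take $H'$ and $\theta=\varepsilon\eta P$ as in Appendix B, with $\varepsilon\le\varepsilon_1$. The chains, the term $s\|u\|^2$ and the second family together contribute at least
$$\tfrac12H'[u]-\varepsilon\theta\sum n''_\alpha U_\alpha[u^0].$$
The subtracted term has mean at most $2\theta^2\ell^2L^3$. Minimizing $\frac12H'[u]+\langle f,u\rangle$ gives $-\frac12\langle f,H'^{-1}f\rangle$. Since $f$ and $H'$ are independent, (B1) with $r=1$ bounds its mean size by a constant times $L^3P\Gamma/m$, where
$$\Gamma=\max_\alpha\langle f_\alpha,(H_0+\theta^2M+s)^{-1}f_\alpha\rangle .$$

Put $k=q\cdot t$. For $a=1,2$, the $a$th component of $\hat f_\alpha$ has squared modulus $\lambda(k)|\hat\sigma(k)|^2$. Also $M(q)\ge[k]^2/4$. Let $L\to\infty$ and integrate over $q_a$ at fixed $k$, using $\int\frac{dq}{2\pi}(\lambda(q)+b^2)^{-1}\le1/(2b)$. Since $\lambda(k)/[k]\le\lambda(k)^{1/2}/\ell+\lambda(k)$,
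$$\Gamma\le\frac2\theta\int\frac{dk}{2\pi}\frac{\lambda(k)|\hat\sigma(k)|^2}{[k]}\le\frac2\theta\Big(\frac{\|\sigma\|\|D\sigma\|}\ell+\|D\sigma\|^2\Big)\lesssim\frac{z^2}{\zeta\theta\ell}.$$
Collecting terms, there is an absolute constant $c_0\ge1$ such that
$$G\ge(1-\eta)(1-2\zeta)zP-2\theta^2\ell^2-c_0\frac{z^2P}{\zeta\theta m\ell}.\tag{D1}$$

First take $\eta=1/2$, $\zeta=1/4$ and $z=c_1\theta\ell^2$, with $c_1=1/(32c_0)$. Since $\ell\le m$, Eq. (D1) gives $G\ge\theta\ell^2P(c_1/8-\varepsilon)$. A small fixed $\varepsilon$ yields $G\gtrsim g$.

If $m^2P\to\infty$, take $z=1$ instead. Then $Pm\ell\to\infty$, so the last term of (D1) is $o(P)$. Hence
$$\liminf G/P\ge(1-\eta)(1-2\zeta)-2\eta^2 .$$
Letting $\eta,\zeta\to0$ completes the proof of Theorem 1. ∎

## Appendix E: The scaling limit

Put $\rho=4P=\delta Z/3$.

**Step 1: long rows act as pins.** Define
$$H^\kappa=H_0+\kappa\sum_\alpha n_\alpha\sum_{i=0}^m|\psi_i|^2 ,$$
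and let $N^\kappa$ be its integrated density of states. Each term $\kappa|u_a(x_i)\pm u_b(x_i)|^2$ is a *pin* joining two perpendicular chains. Since $W_\alpha\le2\sum|\psi_i|^2$, we have $N\ge N^{\kappa=2}$.

Let $h=\min(m,\lfloor P^{-1/4}\rfloor)$, and divide each row into blocks of between $h$ and $2h$ consecutive nodes. If $\psi$ sums to zero on every block, the Poincaré inequality gives $W_\alpha\ge(2h^2)^{-1}\sum|\psi_i|^2$. These conditions have mean codimension $O(P/h)=o(P)$ per node. So $N\le N^\kappa+o(P)$ with $\kappa=1/(2h^2)$.

It therefore suffices to prove (7) for $N^\kappa$, whenever $\kappa/\rho\to\infty$.

Let $o$ denote the component $u_1(0)$. By cubic symmetry, the transform in (7) of $N^\kappa(\rho x)/(3\rho)$ is the large-$L$ limit of $\mathbb E\mathcal G$, where
$$\mathcal G=\rho\,(H^\kappa+\rho^2y^2)^{-1}_{oo}.$$
We have $N^\kappa(\rho x)/(3\rho)\le x/2$. By Helly's theorem and uniqueness of Stieltjes transforms, it is enough to show that $\mathbb E\mathcal G\to\mathbb E(Y_1+Y_2)^{-1}$ for each $y>0$. Comparison with $H_0$ shows that $\mathcal G$ is bounded, so convergence in law suffices.

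**Step 2: the neighbourhood of $o$ converges to $\mathbb T$.** Call a pair $(a,x)$ a *site*. Give chain bonds length $\rho$ and pins length zero, and explore the ball of radius $R$ around $o$ one site at a time. At $(a,x)$ we read $n_\alpha$ for the $4(m+1)$ rows through $x$ whose direction involves $e_a$. Each row found opens a perpendicular chain.

Consider a modified exploration, which treats every opened chain as new and uses an independent copy of $n_\alpha$ whenever $\alpha$ has been read before. This is a branching process. Each site carries a Poisson number of pins of mean $\rho(1+1/m)$, and each pin leads to either perpendicular direction with equal probability. After rescaling, it converges to the ball of $\mathbb T$, drawn in $\mathbb R^3$ with segments parallel to the axes.

That ball has finitely many segments, because branching at a constant rate does not explode. Almost surely no two parallel segments are collinear. Indeed, the path between them follows some perpendicular line, so one transverse offset is a nontrivial signed sum of independent continuous lengths.

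Since $m\ll1/\rho$, parallel explored segments are thus more than $2m$ lattice spacings apart with probability tending to one. On this event no chain is opened twice. A row that has been found cannot pin any further explored site either, because that site would lie on a chain parallel and close to one of the two it already joins.

The two explorations can then differ only if one of the independent copies is nonzero. A row that is read twice meets two perpendicular segments. For each such pair there are $O(m^2)$ rows, of total mean $O(mP)\to0$. The number of segments is tight, so the explorations agree with probability tending to one.

**Step 3: convergence of the Green function.** We use the variational formula $A^{-1}_{oo}=\sup_u(2u_o-A[u])$. It shows that $\mathcal G$ lies between its values on the ball with clamped ends and with free ends.

On a tree, the signs in the pins can be removed by flipping chains. After rescaling, the transfer matrix of each chain segment converges to that of $-d^2/dx^2+y^2$. Each pin has compliance $\rho/\kappa\to0$, and so enforces continuity at the junction. The two bounds therefore converge in law to the clamped and free Green functions $\mathcal G_R^D$ and $\mathcal G_R^N$ at $o$ of the ball of $\mathbb T$.

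Let $w$ be the free-end response to a unit force at $o$. Its energy $\int(w'^2+y^2w^2)$ equals $w(o)=\mathcal G_R^N$. Multiply $w$ by the cutoff $1-\operatorname{dist}(\cdot,o)/R$. The product vanishes at the ends, and integration by parts shows that its energy is
$$w(o)+R^{-2}\!\int w^2\le\mathcal G_R^N\big(1+(yR)^{-2}\big).$$
The variational formula then gives
$$\mathcal G_R^D\le\mathcal G_R^N\le\big(1+(yR)^{-2}\big)\mathcal G_R^D .\tag{E1}$$
Both bounds thus have the same limit as $R\to\infty$. It equals $1/(Y_1+Y_2)$, where $Y_1,Y_2$ are the stiffnesses of the two half-lines leaving $o$.

A half-line runs for an exponential distance $\xi$ and then meets three independent half-lines. Solving $w''=y^2w$ on that interval gives Eq. (6). Any nonnegative solution of (6), iterated through $n$ generations, lies between the free and clamped stiffnesses at depth $n$. That generation leaves every ball as $n\to\infty$. So (E1), applied to a half-line, gives uniqueness.

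**Step 4: bounds on $\mathcal N$.** The upper bound in (8) follows from (3). Equation (4) gives $\mathcal N(x)\lesssim_rx^{2r}$ for every $r\ge2$, because $P^2/G\to0$.

For the lower bound, restrict $H$ to fields that vanish at every pinned site. The rows are then unstretched, and each chain falls into clamped pieces, as in the model of Luttinger and Sy [19]. Along a chain, sites are pinned independently with probability $\rho(1+o(1))$. A piece of $n$ bonds has frequencies $2\sin(\pi j/2n)\le\pi j/n$ for $1\le j<n$. The min–max principle therefore gives
$$\mathcal N(x)\ge\sum_{j\ge1}\mathbb P(\xi>\pi j/x)=\frac1{e^{\pi/x}-1}.\qquad∎$$
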